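# Greedy Consensus Trees in $O(kn\log\log n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $k$ phylogenetic trees on the same $n$ leaves, we construct a greedy consensus tree in $O(kn\min\{\log k,\log\log n\})$ expected time, with polynomially small error probability. The best previous bounds were $kn$ times a polylogarithmic factor (Wu, 2020) and $O(k^2n)$ (Sung, 2019). We also give a deterministic $O(kn\log n)$ algorithm that works for every order of the clusters. Finally, we construct the frequency difference consensus tree in optimal $O(kn)$ time, using randomness only to count cluster frequencies. The best previous bound for that problem was $O(kn\log n)$.

## 1. Introduction

A *tree on $[n]$* is a rooted tree whose leaves are labelled bijectively by $[n]$ and whose inner nodes have at least two children. We identify a node with its *cluster*, the set of leaves below it. The singletons and $[n]$ are the *trivial* clusters. Two sets *cross* if they intersect and neither contains the other. A family of nonempty sets containing the trivial clusters is the cluster family of a tree exactly when no two members cross.

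The input consists of trees $T_1,\dots,T_k$ on $[n]$, with $k\ge2$ and $n\ge4$. Put $N=kn$, so the input has size $\Theta(N)$. The *frequency* $\varphi(S)$ is the number of input trees that have $S$ as a cluster.

* A **greedy consensus tree** [4] is built by starting from the trivial clusters and scanning the input clusters in non-increasing order of frequency, with ties broken arbitrarily. The *greedy rule* accepts a cluster if it crosses no cluster accepted earlier.
* The **frequency difference consensus tree** consists of the input clusters $S$ such that $\varphi(S)>\varphi(U)$ for every input cluster $U$ crossing $S$.

### Previous results

| Problem | Time | Source |
|---|---|---|
| Greedy | $O(kn^2)$ | Jansson, Shen, Sung [8] |
| Greedy | $O(kn^{1.5}\log n)$ | Gawrychowski, Landau, Sung, Weimann [6] |
| Greedy | $O(k^2n)$ | Sung [11] |
| Greedy | $\tilde O(kn)$ | Wu [12] |
| Frequency difference | $O(\min\{kn^2,\,k^2n+kn\log^2n\})$ | Jansson, Rajaby, Shen, Sung [7] |
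| Frequency difference | $O(kn\log^2n)$ | Gawrychowski, Landau, Sung, Weimann [6] |
| Frequency difference | $O(kn\log n)$ | Jansson, Sung, Tabatabaee, Yang [9] |

Here $\tilde O$ hides polylogarithmic factors. To our knowledge, no $o(kn\log n)$ bound for general $k$ was known for either problem, even with randomization.

### New results

We use a word RAM with $\Omega(\log N)$-bit words, on which a uniform random integer can be drawn in constant time. Logarithms are binary, and $c\ge2$ is any fixed constant. All algorithms use $O(N)$ space.

**Theorem 1.** A greedy consensus tree can be constructed in expected time
$$O\bigl(kn\cdot\min\{\log k,\ \log\log n\}\bigr),$$
with error probability at most $N^{-c}$.

**Theorem 2.** For any prescribed order of the ties, the greedy consensus tree can be constructed deterministically in $O(kn\log n)$ time.

**Theorem 3.** Given the frequency of every input node, the frequency difference consensus tree can be constructed deterministically in $O(kn)$ time. From the input trees alone, it can be constructed in $O(kn)$ time with error probability at most $N^{-c}$.

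Theorem 1 is the main result. Its overhead over the input size is smaller than every positive power of $\log n$, and it replaces the extra factor $k$ in Sung's bound by $\log k$. It uses a fixed tie-breaking rule: among equally frequent clusters, smaller ones come first. Theorem 2 has no such restriction. The time in Theorem 3 is optimal. We do not obtain $O(kn)$ for the greedy tree with unbounded $k$, and we do not derandomize Theorems 1 and 3.

### Outline of the proof of Theorem 1

Clusters of frequency above roughly $\log^2n$ can all be found in an expected $O(k/\log n)$ of the trees. On so few trees, the deterministic algorithm of Section 3 takes $O(N)$ time.

Each remaining frequency $f$ gets its own round. We represent all clusters of frequency at least about $f$ by a random directed acyclic graph of expected size $O(N/f)$. A single sweep of this graph then performs the round in expected time $O(N/f)$ (Sections 4 and 5). The harmonic sum over $f\le\min\{k,\log^2n\}$ gives the bound.

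## 2. Tools

We use three published results. A node counts as its own ancestor.

* **(T1)** After linear preprocessing, lowest common ancestor (lca) queries in a static tree and range maximum queries in a static array take constant time [3].
* **(T2)** Let a rooted forest with $m$ nodes be given in advance. The operation $\mathrm{link}(v)$ marks a non-root node $v$, and $\mathrm{find}(v)$ returns the lowest unmarked ancestor of $v$. Any online sequence of $q$ operations takes $O(m+q)$ time [5].
* **(T3)** If no cluster of one tree on $[n]$ crosses a cluster of another, the tree whose cluster family is the union of their families can be built in $O(n)$ time [8].

To *name* the input nodes is to give them integers of size $O(N)$ that are equal exactly when the clusters are equal. Given names, counting sort computes all frequencies and lists the occurrences of each cluster in $O(N)$ time.

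The next lemma is known. For (a) see [9], which improves on [6]. Hashing clusters as in (b) goes back at least to [2].

**Lemma 4.** The input nodes can be named (a) deterministically in $O(N\log n)$ time, or (b) in $O(N)$ time with error probability at most $2N^2 2^{-w}$, for any $w=O(\log N)$.

*Proof.* (a) Split the leaf set into halves $X_1,X_2$. In linear time, restrict each tree to each half, and map each node $S$ to the nodes $S\cap X_1$ and $S\cap X_2$. Name the restricted trees recursively, reserving a name for the empty set. Radix sort the resulting pairs of names. Each of the $O(\log n)$ recursion levels costs $O(N)$.

(b) Give each leaf an independent uniform $w$-bit string, and give each node the XOR of the strings of its leaves. Radix sort these strings. There are at most $2N^2$ pairs of distinct clusters, and each pair collides with probability $2^{-w}$. ∎

## 3. The deterministic algorithm

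Theorem 2 follows from Lemma 4(a) and the following statement.

**Proposition 5.** Given $k\ge1$ trees on $[n]$, the greedy rule can be applied to any online sequence of $q$ of their nodes in deterministic time $O(kn\log n+q)$ and space $O(kn)$.

The idea is to delete an input cluster as soon as an accepted cluster crosses it. Processing the smaller side of each refinement is an idea taken from [6].

### Representation

Let $\mathcal C$ be the accepted family, initially the trivial clusters. For each $i$ we maintain the tree $R_i$ with cluster family
$$\mathcal C\ \cup\ \{U\in T_i: U\text{ crosses no member of }\mathcal C\}.$$
Members of $\mathcal C$ are *black*, and the other nodes are *white*. Initially $R_i=T_i$.

Each node stores its colour, its size, one of its leaves, and a doubly linked list of its children. A white node also stores the interval it occupies in a fixed left-to-right leaf order of $T_i$. Each member of $\mathcal C$ has pointers to and from its $k$ copies.

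Parent pointers are indirect. Every node owns a class of tokens, and each of its children holds a token of that class. A token points to its class, and a class points to its owner.

To *delete* a node, we splice its child list into its parent's list and unite the two classes by relabelling the smaller one. A token is created only when a node is created. There are thus $O(n)$ tokens per tree, and relabelling costs $O(n\log n)$ per tree in total. Apart from relabelling, it takes constant time to find a parent, create or delete a node, move one child, or hand a node's entire child list and class to a new node.

If a requested node of $T_j$ has been deleted, we reject it. If it is black, there is nothing to do. If it is a white node $S$, we accept it in three steps.

### Step 1: find the smaller side

Let $V$ be the smallest black cluster containing $S$. Call the maximal black clusters strictly inside $V$ *atoms*. Then $S$ is a union of $a\ge2$ atoms, and $b\ge1$ atoms lie outside $S$.

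Interleave two depth-first searches in $R_j$. The first goes down from $S$ and stops at black nodes. The second starts at the parent of $S$ and moves both up and down. It never enters $S$, goes above $V$, or goes below an atom. It recognizes $V$ as the first black node on the way up, and the atoms as the black nodes met on the way down.

Inner nodes have at least two children, so the searches take $O(a)$ and $O(b)$ steps respectively. Stop when one finishes. In $O(\min\{a,b\})$ time we obtain a list $Q$ of $O(\min\{a,b\})$ atoms. It consists either of all atoms inside $S$ (the *inside case*) or of all atoms outside $S$ (the *outside case*).

### Step 2: delete the crossing nodes of each $R_i$

Let $Z$ be the smallest node of $R_i$ containing $S$ in the inside case, and let $Z=V$ in the outside case. Let $H$ be the union of the paths from the atoms of $Q$ to $Z$. Every node of $H$ is a union of atoms.

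We find $H$ in $O(|H|)$ time by walking up from each atom of $Q$ until we reach $Z$ or an already visited node. This requires recognizing $Z$. The first black node above an atom is $V$. In the inside case, a white node on a walk contains $S$ exactly when it contains the stored leaves of all atoms of $Q$. We test this by comparing its interval with the minimum and maximum positions of those leaves in $T_i$.

A bottom-up pass over $H$ computes $|U\cap\bigcup Q|$, and hence $|U\cap S|$, for every $U\in H$. We delete the nodes with
$$0<|U\cap S|<\min\{|U|,|S|\},$$
which are exactly the nodes of $H$ that cross $S$.

*Every node $U$ of $R_i$ that crosses $S$ lies in $H$.* Such a node crosses neither $V$ nor an atom. It cannot contain $V$, be disjoint from $V$, or lie inside an atom. It is therefore a union of atoms, including one inside $S$ and one outside $S$. So it contains an atom of $Q$. As it does not contain $S$, it lies below $Z$.

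*At most $3|Q|$ nodes of $H$ survive.* In the inside case, every survivor other than $Z$ is a subset of $S$, and so is a union of atoms of $Q$. There are at most $2|Q|-1$ such nodes. In the outside case, every survivor is either a union of atoms of $Q$ or a proper superset of $S$. The latter form a chain of length at most $|Q|$.

### Step 3: insert $S$ into each $R_i$

Let $P$ be the smallest surviving node of $H$ that contains $S$.

In the inside case, $P=Z$. If $|P|=|S|$, colour $P$ black. Otherwise the children of $P$ that lie in $H$ partition $S$. Move them below a new black child $S$ of $P$.

In the outside case, the children of $P$ that lie in $H$ are disjoint from $S$, and the other children partition $S$. Temporarily detach the children in $H$. If one child remains, it is $S$, and we colour it black. Otherwise hand the remaining child list and its class to a new black node $S$, give $P$ a fresh class, and make $S$ a child of $P$. In either event, reattach the detached children to $P$.

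This restores the invariant in $O(|H|)$ time.

### Total time

Each original node is deleted at most once. It remains to show that $\sum\min\{a,b\}=O(n\log n)$, summed over the fewer than $n$ acceptances.

In the tree of $\mathcal C$, let $\Phi=\sum_V(d_V-1)\log(d_V-1)$, where $V$ ranges over inner nodes and $d_V$ is the number of children. Initially $\Phi\le n\log n$, and always $\Phi\ge0$. With $x=a-1$ and $y=b$, an acceptance decreases $\Phi$ by
$$x\log\frac{x+y}{x}+y\log\frac{x+y}{y}\ \ge\ \min\{x,y\}\ \ge\ \min\{a,b\}-1.$$
This proves Proposition 5 and Theorem 2. ∎

## 4. Union DAGs

A *union DAG* $\mathcal D$ is a list $S_1,\dots,S_m$ of distinct nonempty subsets of $[n]$ with the following properties:

* $S_x=\{x\}$ for $x\le n$, and $S_m=[n]$.
* For each $b>n$, a partition of $S_b$ into earlier sets of the list is specified. These sets are its *parts*.

The nodes are $1,\dots,m$, and there is an arc $a\to b$ when $S_a$ is a part of $S_b$. Let $|\mathcal D|$ be the number of nodes plus arcs. Since parts are disjoint, induction on $b$ gives the following.

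> **Unique paths.** There is exactly one directed path from $x\in[n]$ to $b$ if $x\in S_b$, and none otherwise.

For $x\in[n]$ and $n\le t<m$, define the *frontier*
$$F(x,t)=\{\text{arcs }a\to b:\ x\in S_a,\ a\le t<b\}.$$
It is nonempty because $x\in S_m$. Its arcs have distinct heads because parts are disjoint.

### 4.1 A small random DAG for the frequent clusters

Fix a total order $\prec$ on the distinct input clusters. Smaller clusters come first. Singletons are ordered by label, and other ties are broken by first occurrence in the input. Given names, this order is computed in $O(N)$ time.

For $1\le g\le k$, let $T_i^g$ be $T_i$ with all nodes of frequency less than $g$ deleted. The sets of the union DAG $\mathcal D_g$ are the clusters of frequency at least $g$, listed in the order $\prec$. Each non-singleton $S$ chooses uniformly one of the $\varphi(S)$ trees $T_i$ containing it, and takes its children in $T_i^g$ as its parts. Only the arcs are random. The list of sets is determined by the input.

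**Lemma 6.** Given names, $\mathcal D_g$ can be built in $O(N)$ time. Moreover, $\mathbb E|\mathcal D_g|\le4N/g$, and $\mathbb E|F(x,t)|\le k/g$ for every fixed pair $(x,t)$. Always $|F(x,t)|\le k$.

*Proof.* The construction takes a constant number of passes over the input. There are fewer than $2N$ input nodes, so there are at most $2N/g$ sets.

Call an edge of $T_i^g$ *selected* if its upper endpoint chooses $T_i$. This happens with probability at most $1/g$. The arcs are exactly the selected edges, so their expected number is at most $2N/g$.

On the path from $x$ to the root of $T_i^g$, the indices increase from $x\le t$ to $m>t$. Exactly one edge of this path goes from an index at most $t$ to an index greater than $t$. The frontier consists of the selected edges among these $k$ edges, one for each tree. ∎

### 4.2 Sweeping a union DAG

A *sweep* has a clock $t$ that runs from $n$ to $m$. Each $x\in[n]$ has a value $h(x)\in\{0,1\}^w$, where $w=O(\log N)$. Initially all values are zero and all elements are *active*. Write $h(S)=\bigoplus_{x\in S}h(x)$, where inactive elements are included. While $t<m$, the following operations are allowed.

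* $\mathrm{value}$: return $h(S_{t+1})$.
* $\mathrm{list}$: return the active elements of $S_{t+1}$.
* $\mathrm{toggle}(x,\rho)$: for an active $x$, replace $h(x)$ by $h(x)\oplus\rho$.
* $\mathrm{retire}(x)$: make $x$ permanently inactive.
* $\mathrm{advance}$: increase $t$ by one.

A pair $(x,t)$ is *charged* each time $x$ is toggled or returned by $\mathrm{list}$ at time $t$.

**Lemma 7.** Any online sequence of $q$ sweep operations can be performed deterministically in $O(|\mathcal D|)$ space and in time
$$O\Bigl(|\mathcal D|+q+\sum_{\text{charged }(x,t)}|F(x,t)|\Bigr),$$
where the sum counts multiplicities.

*Proof.* We prune and contract the DAG so that $F(x,t)$ can be reached from $x$ in time proportional to its size.

**Pruning.** Let $e(a)$ be the largest index reachable from $a$, including $a$ itself. For each $a$ with an outgoing arc, fix an out-neighbour $p(a)$ with $e(p(a))=e(a)$. These values are computed in $O(|\mathcal D|)$ time. Initialize (T2) on the forest with parent function $p$.

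Call $a$ *relevant* if $e(a)>t$ and $S_a$ contains an active element. Let $\Gamma$ be the subgraph induced by the relevant nodes. The definition gives two facts.

1. If $a\le t$ is relevant, then $p(a)$ exists and is relevant.
2. If $x$ is active, every node on a path from $x$ to a node greater than $t$ is relevant.

Initially $\Gamma=\mathcal D$, and $\Gamma$ only shrinks. We maintain its doubly linked adjacency lists and its out-degrees. To detect nodes that become irrelevant, we bucket the nodes by $e(a)$, and we count for each node the parts that still contain an active element. Each arc causes at most one counter decrement and is removed at most once. The total cost is $O(|\mathcal D|)$.

**Contraction.** After each $\mathrm{retire}$ or $\mathrm{advance}$, first remove all newly irrelevant nodes. Then *hide*, by calling $\mathrm{link}(a)$, every relevant, not yet hidden node $a$ that has $n<a\le t$ and out-degree one in $\Gamma$. Only node $t$ and the tails of the arcs just removed need to be examined. Relevant nodes that are not hidden are *visible*.

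By fact 1, the only outgoing arc of a hidden node $a$ is $a\to p(a)$, and this arc stays in $\Gamma$ as long as $a$ does. Hence, for relevant $b$, $\mathrm{find}(b)$ is the first visible node reached from $b$.

Let $\Gamma^*$ be the graph on the visible nodes with an arc $a\to\mathrm{find}(b)$ for every arc $a\to b$ of $\Gamma$ whose tail is visible. Its paths correspond bijectively to the paths of $\Gamma$ between visible nodes. Its outgoing arcs can be enumerated with one $\mathrm{find}$ each.

To enumerate incoming arcs, we keep for each visible $u$ the doubly linked list
$$\mathrm{In}(u)=\{a\to b\text{ in }\Gamma:\ a\text{ is visible and }\mathrm{find}(b)=u\}.$$
An arc that leaves $\Gamma$ is unlinked from its list, if it is in one. Nodes are hidden one at a time. When $a$ is hidden, the list entry of the arc $a\to p(a)$ is replaced in place by the whole list $\mathrm{In}(a)$. Both changes take constant time and preserve the definition of the lists.

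**Forward search.** For an active $x$, search $\Gamma^*$ forward from $x$, stopping at nodes greater than $t$. By unique paths, the search explores a tree $Y(x)$. By facts 1 and 2, its leaves are exactly the heads of the arcs in $F(x,t)$. Every inner node other than $x$ has at least two children, since otherwise it would be hidden. Therefore
$$|Y(x)|\le2|F(x,t)|.$$

**Values.** For every $b>t$ we maintain
$$\mathrm{acc}(b)=\bigoplus_{a\to b\text{ in }\mathcal D,\ a\le t}h(S_a).$$
The operation $\mathrm{value}$ returns $\mathrm{acc}(t+1)$. Before increasing $t$, $\mathrm{advance}$ XORs $\mathrm{acc}(t+1)$ into the accumulators of all out-neighbours of $t+1$ in the original DAG. This costs $O(|\mathcal D|)$ in total. The operation $\mathrm{toggle}(x,\rho)$ XORs $\rho$ into the accumulators at the leaves of $Y(x)$. These are exactly the accumulators that depend on $h(x)$.

**Listing.** If $t+1$ is irrelevant, return the empty list. Otherwise search $\Gamma^*$ backward from $t+1$ and report the singletons reached. By fact 2, these are exactly the active elements of $S_{t+1}$.

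Every node reached contains some active $x\in S_{t+1}$ and lies on the unique path from $x$ to $t+1$. So it is reached only once, and it belongs to $Y(x)$. The search therefore costs $O(\sum_x|Y(x)|)$, summed over the reported elements.

By (T2), the calls to $\mathrm{link}$ and $\mathrm{find}$ take constant amortized time each. ∎

## 5. Proof of Theorem 1

We scan the clusters by decreasing frequency, breaking ties by $\prec$. Put
$$\lambda=\lceil\log n\rceil,\qquad L=\min\{k,\lambda^2\},\qquad w=\lceil(c+2)\log N\rceil+2.$$
First name the nodes using Lemma 4(b). We describe the algorithm assuming the names are correct, and account for errors in Section 5.3.

### 5.1 Frequencies above $L$

If $L=k$, there are no such clusters, and we start from the trivial clusters.

Otherwise $L=\lambda^2$. Select each input tree independently with probability $1/\lambda$. Then, for every cluster of frequency above $L$ that occurs in no sampled tree, also select one tree containing it.

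There are at most $2kn/\lambda^2$ clusters of frequency above $L$. Each is missed by the sample with probability at most
$$(1-1/\lambda)^{\lambda^2}\le e^{-\lambda}\le1/n.$$
The expected number of selected trees is therefore at most $k/\lambda+2k/\lambda^2\le3k/\lambda$.

Apply Proposition 5 to the selected trees. Request the clusters of frequency above $L$ in their greedy order, using their frequencies in the full input. This performs the first part of the greedy scan exactly, in expected time $O((k/\lambda)\,n\log n+N)=O(N)$.

### 5.2 One round for each remaining frequency

We perform rounds $f=L,L-1,\dots,1$. Round $f$ uses $\mathcal D_g$, where $g$ is the power of two with $g\le f<2g$. Each $\mathcal D_g$ is built once and discarded after its last round.

Let $G$ be the tree of clusters accepted before round $f$. Its nodes keep their names. All clusters of $G$, and all clusters of frequency $f$, occur in $\mathcal D_g$. We test a candidate against larger accepted clusters with a static structure, and against smaller ones with the sweep.

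For $|S|\ge2$, let $\beta(S)$ be the largest size of a cluster of $G$ that intersects $S$ without containing it.

**Lemma 8.** The values $\beta(S)$ for all non-singletons of $\mathcal D_g$ can be computed in $O(|\mathcal D_g|)$ time.

*Proof.* Using one counting sort, order the children of every node of $G$ by non-decreasing size. Let $y_1,\dots,y_n$ be the resulting leaf order. For $j<n$, let $\gamma_j$ be the size of the child of $\mathrm{lca}(y_j,y_{j+1})$ that contains $y_{j+1}$. One traversal of $G$ computes all $\gamma_j$.

One pass over $\mathcal D_g$ computes, for every set $S$, its minimum and maximum positions $\ell,r$ in this leaf order. We claim that
$$\beta(S)=\max_{\ell\le j<r}\gamma_j .$$

Let $V=\mathrm{lca}(y_\ell,y_r)$, and let $W$ be the child of $V$ containing $y_r$. Then $W$ intersects $S$ without containing it. Every cluster with this property lies inside $W$ or inside an earlier child of $V$. Hence $\beta(S)=|W|$.

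Likewise, each $\gamma_j$ in the range is the size of a node inside $W$ or an earlier child of $V$, so it is at most $|W|$. Equality holds when $y_{j+1}$ is the first leaf of $W$. This proves the claim, and (T1) finishes the proof. ∎

Now start a fresh sweep of $\mathcal D_g$. At time $t$, a set is *settled* if its index is at most $t$ and it either belongs to $G$ or has been accepted in this round. The maximal settled sets are the *blocks*. They partition $[n]$, and initially they are the singletons.

**Lemma 9.** The set $S=S_{t+1}$ crosses no cluster accepted so far if and only if $\beta(S)<|S|$ and $S$ is a union of blocks.

*Proof.* Suppose $\beta(S)\ge|S|$. Then some cluster of $G$ intersects $S$, does not contain it, and is at least as large. That cluster crosses $S$.

Every block precedes $S$ in $\prec$, so no block contains $S$. If $S$ is not a union of blocks, some block therefore crosses $S$.

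Conversely, suppose both conditions hold. Every settled set lies in a block, so it is inside $S$ or disjoint from $S$. Every other accepted cluster belongs to $G$ and has index greater than $t$, hence size at least $|S|$. Since $\beta(S)<|S|$, it contains $S$ or is disjoint from $S$. ∎

To test whether $S$ is a union of blocks, we use the cancellation of random edge labels, as in graph sketching [1, 10]. We maintain two invariants.

* Each block has exactly one active element, which points to the block's node in the output tree.
* There is a forest on $[n]$ whose components are the blocks. Its edges have independent uniform $w$-bit labels, and $h(x)$ is the XOR of the labels of the edges at $x$.

Thus $h(S)$ is the XOR of the labels of the edges with exactly one endpoint in $S$. If $S$ is a union of blocks, then $h(S)=0$. Otherwise there is at least one such edge, and $h(S)$ is uniform.

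**Round $f$.** Compute $\beta$ by Lemma 8. For $t=n,\dots,m-1$, process $S=S_{t+1}$ as follows.

1. If $S\notin G$ and $\varphi(S)=f$, accept $S$ exactly when $\beta(S)<|S|$ and $\mathrm{value}$ returns $0$.
2. If $S\in G$ or $S$ has just been accepted, settle it:
   * Call $\mathrm{list}$ to obtain $x_1,\dots,x_d$, and let $x_1$ be the one with the smallest label.
   * Create an output node $S$ whose children are the blocks of $x_1,\dots,x_d$. Let $x_1$ point to it.
   * For $j=2,\dots,d$, draw a fresh label $\rho$ and call $\mathrm{toggle}(x_1,\rho)$, $\mathrm{toggle}(x_j,\rho)$ and $\mathrm{retire}(x_j)$.
3. Call $\mathrm{advance}$.

Suppose no test in step 1 returns a false zero. By Lemma 9, step 1 then follows the greedy rule, and every set handled in step 2 is a union of blocks. Step 2 joins those blocks by the edges $x_1x_j$, so it preserves the invariants. The last set settled is $[n]$. The output tree consists of $G$ together with the newly accepted clusters, and it serves as $G$ in the next round.

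### 5.3 Time and error probability

Define the *ideal run* to use the same random choices, but with correct names and with the zero test in step 1 replaced by the exact answer to "is $S$ a union of blocks?" The ideal run outputs the greedy consensus tree for our tie-breaking rule.

**Time of the ideal run.** In one round, the number of blocks falls from $n$ to $1$. There are $2(n-1)$ toggles. The $\mathrm{list}$ operations return one element for each edge of the output tree, so at most $2n-2$ elements. Fewer than $4n$ pairs are therefore charged.

*The multiset of charged pairs depends only on the input and on $f$.* Indeed, the indices of the sets are fixed, the settled sets are determined by the greedy rule, and the active element of each block is its smallest label. In particular, the charged pairs do not depend on the random arcs of $\mathcal D_g$, even though the same DAG is used in several rounds.

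Lemmas 6, 7 and 8 now bound the expected time of round $f$ by
$$O\bigl(N/g+4n\cdot k/g\bigr)=O(N/g).$$
At most $g$ rounds use $\mathcal D_g$, and building it costs $O(N)$. So each power of two $g\le L$ costs $O(N)$ in expectation. Including naming and Section 5.1, the expected total is
$$O\bigl(N(1+\log L)\bigr)=O\bigl(N\min\{\log k,\log\log n\}\bigr).$$

**Errors.** The real run agrees with the ideal run unless two clusters receive the same name, or some test of the ideal run has $h(S)=0$ although $S$ is not a union of blocks. Each cluster is tested in at most one round, so there are at most $2N$ tests. The probability of disagreement is at most
$$(2N^2+2N)\,2^{-w}\le N^{-c}.$$

Since always $|\mathcal D_g|=O(N)$ and $|F(x,t)|\le k$, every ideal run uses $O(N^2)$ steps and $O(N)$ space. We abort any real run that exceeds these limits or attempts an invalid operation. Erroneous runs then add only $O(N^{2-c})=O(1)$ to the expected time. This proves Theorem 1. ∎

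## 6. The frequency difference tree in linear time

The algorithm of [7] makes $O(k)$ calls to a procedure that removes from one tree the clusters crossed by an equally or more frequent cluster of another tree. That procedure takes $O(n\log^2n)$ time in [7] and $O(n\log n)$ time in [9]. The next lemma makes it linear.

**Lemma 10.** Let $G$ and $T$ be trees on $[n]$. Suppose the nodes of $T$ have positive weights and are given sorted by weight. For $A\in G$, let $\mu(A)$ be the largest weight of a node of $T$ crossing $A$, or $0$ if there is none. All values $\mu(A)$ can be computed deterministically in $O(n)$ time.

*Proof.* Replace the weights by their ranks in the sorted list, and translate back at the end. In either tree, let $[X,Y)$ be the path from $X$ up to, but excluding, $Y$. It is empty unless $Y$ is a proper ancestor of $X$. For a path in $T$, let $M[X,Y)$ be its largest rank, or $0$ if it is empty. We use two standard primitives.

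*Path maxima in $T$.* Give each edge the rank of its lower endpoint. Using (T2), contract the edges in increasing order of rank, and record the merges in a binary tree whose leaves are the nodes of $T$. The lca of $X$ and $Y$ in that tree is the merge caused by the largest edge between them. So $M[X,Y)$ takes constant time after $O(n)$ preprocessing.

*Painting paths in $G$.* Given $O(n)$ paths $[X,Y)$ with values in $\{0,\dots,2n\}$, we can find for every node the largest value of a path containing it. Process the paths in decreasing order of value. While $\mathrm{find}(X)$ is strictly below $Y$, give that node the current value and link it. By (T2), this takes $O(n)$ time.

**Describing the crossing nodes.** For $A\in G$, let $\tau(A)$ be the smallest node of $T$ containing $A$. These nodes are computed bottom-up with lca queries.

Fix a left-to-right leaf order of $T$. For each of the $2(n-1)$ ordered pairs $q=(x,y)$ of adjacent leaves, put
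$$u_q=\mathrm{lca}_T(x,y),\qquad z_q=\mathrm{lca}_G(x,y).$$
Discard $q$ if $u_q$ is the root. Otherwise let $s_q$ be the lowest ancestor $A$ of $x$ in $G$ with $|\tau(A)|>|u_q|$, and put $P_q=[s_q,z_q)$.

All $s_q$ are found in $O(n)$ time by (T2). Process the pairs by increasing $|u_q|$, link every not yet linked $A$ with $|\tau(A)|\le|u_q|$, and take $s_q=\mathrm{find}(x)$.

The map $\tau$ is monotone, and the nodes of $T$ containing $x$ are nested. Hence
$$A\in P_q\iff x\in A,\quad y\notin A,\quad u_q\subsetneq\tau(A).$$
We claim that
$$\{U\in T:\ U\text{ crosses }A\}=\bigcup_{q:\,A\in P_q}[u_q,\tau(A)).\tag{1}$$
A node on the right contains some $x\in A$ and some $y\notin A$, and it does not contain $A$. So it crosses $A$.

Conversely, let $U$ cross $A$. It is an interval of the leaf order with leaves both inside and outside $A$, so it contains an adjacent pair $q=(x,y)$ with $x\in A$ and $y\notin A$. Both $U$ and $\tau(A)$ contain $x$, and $U$ does not contain $A$. Thus $u_q\subseteq U\subsetneq\tau(A)$, which proves (1).

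**Reducing to $O(n)$ paths.** Let $B^+$ be the parent of $B$ in $G$. For $A\in P_q$,
$$[u_q,\tau(A))=[u_q,\tau(s_q))\ \cup\bigcup_{B\in[s_q,A)}[\tau(B),\tau(B^+)).\tag{2}$$

If $B$ lies on some $P_q$, let $r(B)$ be the highest $z_q$ among the pairs with $B\in P_q$. A proper ancestor $A$ of $B$ shares a path $P_q$ with $B$ exactly when $A\in[B^+,r(B))$.

To compute $r$, propagate bottom-up a node $z_q$ of minimum depth among the nonempty paths whose start $s_q$ lies in the subtree of $B$. If this node is strictly above $B$, it is $r(B)$. Otherwise $B$ lies on no $P_q$.

By (1) and (2), $\mu(A)$ is the largest value of a path containing $A$ in the following collection, or $0$ if there is no such path:

* each path $P_q$, with value $M[u_q,\tau(s_q))$;
* each path $[B^+,r(B))$, with value $M[\tau(B),\tau(B^+))$.

There are $O(n)$ such paths, so the two primitives finish the proof. ∎

**Proof of Theorem 3.** We follow the outer algorithm of [7]. Use frequencies as weights, and let $\mathrm{Filter}(G,T)$ be the tree of the clusters $A\in G$ with $\varphi(A)>\mu(A)$. Set $G_1=T_1$, and for $j=2,\dots,k$ set
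$$G_j=\mathrm{Filter}(G_{j-1},T_j)\ \cup\ \mathrm{Filter}(T_j,G_{j-1}).$$
If a cluster $A$ of the first tree crossed a cluster $U$ of the second, we would have $\varphi(A)>\varphi(U)>\varphi(A)$. So (T3) builds $G_j$ in $O(n)$ time. Finally, filter $G_k$ successively against $T_1,\dots,T_k$.

A cluster of the frequency difference tree passes every filter, so it enters at its first occurrence and is never removed. Every other cluster of $G_k$ is removed in the final pass. The output is therefore correct.

It remains to supply the sorted lists required by Lemma 10. One global counting sort gives the lists of all $T_j$ in $O(N)$ time. The list for $G_j$ is obtained in $O(n)$ time by merging the lists of its two constituent trees and dropping duplicates. Their nodes are located in $G_j$ by bottom-up lca queries.

There are $O(k)$ filters and merges, each taking $O(n)$ time. If the frequencies are not given, Lemma 4(b) supplies them in $O(N)$ time with error probability at most $N^{-c}$. ∎

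## References

[1] K. J. Ahn, S. Guha, A. McGregor. Analyzing graph structure via linear measurements. *SODA* 2012.

[2] N. Amenta, F. Clarke, K. St. John. A linear-time majority tree algorithm. *WABI* 2003.

[3] M. A. Bender, M. Farach-Colton. The LCA problem revisited. *LATIN* 2000.

[4] D. Bryant. A classification of consensus methods for phylogenetics. In *Bioconsensus*, DIMACS Series 61, AMS, 2003.

[5] H. N. Gabow, R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. Syst. Sci.* 30(2):209–221, 1985.

[6] P. Gawrychowski, G. M. Landau, W.-K. Sung, O. Weimann. A faster construction of greedy consensus trees. *ICALP* 2018, LIPIcs 107, 63:1–63:14. arXiv:1705.10548.

[7] J. Jansson, R. Rajaby, C. Shen, W.-K. Sung. Algorithms for the majority rule (+) consensus tree and the frequency difference consensus tree. *IEEE/ACM Trans. Comput. Biol. Bioinform.* 15(1):15–26, 2018.

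[8] J. Jansson, C. Shen, W.-K. Sung. Improved algorithms for constructing consensus trees. *J. ACM* 63(3), Article 28, 2016.

[9] J. Jansson, W.-K. Sung, S. A. Tabatabaee, Y. Yang. A faster algorithm for constructing the frequency difference consensus tree. *STACS* 2024, LIPIcs 289, 43:1–43:17.

[10] B. M. Kapron, V. King, B. Mountjoy. Dynamic graph connectivity in polylogarithmic worst case time. *SODA* 2013.

[11] W.-K. Sung. Greedy consensus tree and maximum greedy consensus tree problems. *WALCOM* 2019.

[12] H. Wu. Near-optimal algorithm for constructing greedy consensus tree. *ICALP* 2020, LIPIcs 168, 105:1–105:14.
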